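# On Non-Interactive Simulation from Biased Binary Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals observe i.i.d. copies of a pair that is uniform on $\{(0,0),(0,1),(1,0)\}$. Without communicating, they must output unbiased bits that are as correlated as possible. Witsenhausen's bounds from 1975 place the optimum between $1/3$ and $1/2$, and Ghazi, Kamath and Sudan left open whether $0.49$ can be reached. We answer this question negatively by proving that the optimum is at most $2/5$. We also show that it exceeds $1/3$, so neither classical bound is tight, although the exact value remains undetermined. In addition, we improve the maximal correlation bound explicitly for every nondegenerate binary source with a biased marginal. The converse proofs combine discrete Fourier analysis with counting inequalities for an odd number of correlated words.

## I. Introduction

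Let $P$ be the distribution of a pair $(X,Y)$ on finite alphabets, and let $(\mathbf X,\mathbf Y)\sim P^n$. One terminal produces a random sign $U$ from $\mathbf X$, and the other produces a random sign $V$ from $\mathbf Y$. Both may use private randomness. Such a protocol is described by the $[-1,1]$-valued functions $f(\mathbf x)=\mathbb E[U\mid\mathbf X=\mathbf x]$ and $g(\mathbf y)=\mathbb E[V\mid\mathbf Y=\mathbf y]$. We study
$$\rho^*(P):=\sup_{n}\ \max_{f,g:\ \mathbb Ef=\mathbb Eg=0}\ \big|\mathbb E[f(\mathbf X)g(\mathbf Y)]\big|.$$
This is the largest correlation of a doubly symmetric binary source that can be simulated non-interactively from $P$.

Our main example is the *three-point source* $P_\triangle$, the uniform distribution on $\{(0,0),(0,1),(1,0)\}$.

### A. Motivations for the Problem

Witsenhausen [1] proved that
$$\frac2\pi\arcsin\rho_{\rm m}(P)\le\rho^*(P)\le\rho_{\rm m}(P),\tag{1}$$
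where $\rho_{\rm m}$ is the maximal correlation. The lower bound is obtained by forming approximately Gaussian sums and taking their signs. For $P_\triangle$, these bounds read $1/3\le\rho^*(P_\triangle)\le1/2$.

This gap is a standard test case for non-interactive simulation. Following Kamath and Anantharam [2], Ghazi, Kamath and Sudan [3] singled out the following question as open.

> Can a doubly symmetric binary source with correlation $0.49$ be simulated from $P_\triangle$?

They proved that such questions are decidable up to any prescribed error. De, Mossel and Neeman [4] extended decidability to larger output alphabets, and Wang [5] recently obtained polynomial sample complexity. To our knowledge, neither side of (1) has previously been improved for $P_\triangle$.

### B. Connections to Other Problems

When $P$ itself is doubly symmetric, the upper bound in (1) is tight, and the difficult case is that of biased outputs. Yu and Tan [6] treated this case by expanding the correlation into Fourier levels. They bound the first level with the linear programming inequality of Fu, Wei and Yeung [7] on the average distance of codes. They bound the other levels with Parseval's identity and a sign partition from [8]. The level-1 problem has since been developed further in [9], [10].

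We carry their method over to biased sources with unbiased outputs. The counting constraints on pairs of codewords are replaced by constraints on triples, or more generally on odd tuples. These constraints are versions of the classical triangle and clique inequalities for cuts [11].

Under $P_\triangle^n$, the two words are indicators of disjoint random sets. The corresponding operator and its spectrum are familiar from the study of intersecting families [12]. For erasure sources, the analogous problem was studied in [13]–[15].

### C. Our Main Contributions

Our main result is
$$\frac13+\frac{20}{3^{13}}\ \le\ \rho^*(P_\triangle)\ \le\ \frac25.\tag{2}$$
The upper bound settles the question above. It follows from a bound for exchangeable sources (Theorem 2), which is sharp within that class. The lower bound (Theorem 3) shows that Gaussian rounding is not optimal. It requires different functions at the two terminals, since protocols with $g=\pm f$ attain exactly $1/3$.

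We also prove an explicit improvement of the upper bound in (1) for every binary source with $0<\rho_{\rm m}<1$ that is not doubly symmetric (Theorem 1).

### D. Paper Organization

Section II fixes notation. Section III establishes the counting inequalities and the level-1 bound. Section IV derives the main results and compares them with earlier bounds. Section V concludes.

## II. Definitions and Preliminaries

### A. Exchangeable Sources

We call $P$ *$m$-exchangeable* if it is the law of $(X_1,X_2)$ for some exchangeable tuple $(X_1,\dots,X_m)$. Taking $n$ independent copies of the tuple gives words $\mathbf X_1,\dots,\mathbf X_m$, any two of which have joint law $P^n$.

The source $P_\triangle$ is 3-exchangeable: choose one of three bits uniformly, set it to $1$, and set the other two to $0$. The *coloring source* $C_m$, which is uniform on ordered pairs of distinct symbols from an $m$-letter alphabet, is $m$-exchangeable: list the alphabet in random order.

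### B. Basics of Discrete Fourier Analysis

We write $\bar t=1-t$ and refer to [16] for background.

Suppose first that $X$ and $Y$ are bits with means $p,q\in(0,1)$ and correlation coefficient $r$. Then $\rho_{\rm m}=|r|$. Expand $f$ in the orthonormal basis $\prod_{i\in S}(x_i-p)/\sqrt{p\bar p}$, and expand $g$ in the corresponding basis for $q$. This gives
$$\mathbb E[f(\mathbf X)g(\mathbf Y)]=\sum_{S\subseteq[n]}r^{|S|}\hat f_S\hat g_S.\tag{3}$$
The *level-1 weight* of $f$ is $W(f):=\sum_{|S|=1}\hat f_S^2$. Parseval's identity gives $\sum_S\hat f_S^2\le1$.

Next let $P$ be any symmetric source, and put $Tg(\mathbf x):=\mathbb E[g(\mathbf Y)\mid\mathbf X=\mathbf x]$. Inner products and norms are taken under the law of $\mathbf X$. The operator $T$ is self-adjoint, and it is the $n$-th tensor power of its single-letter version. The eigenvalues of the single-letter operator on mean-zero functions are called the *nontrivial eigenvalues* of $P$. For $P_\triangle$ there is only one, namely $-1/2$. For $C_m$ they all equal $-1/(m-1)$.

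Suppose that every nontrivial eigenvalue lies in $[-\sqrt\lambda,\lambda]$, where $0\le\lambda<1$. A positive product of such numbers contains a positive factor or two negative factors, so it is at most $\lambda$. Hence every function $v$ satisfies
$$\langle v,Tv\rangle\le\lambda\|v\|^2+(1-\lambda)(\mathbb Ev)^2.\tag{4}$$

### C. Non-Interactive Simulation

Let $Q_\rho$ be the law of two unbiased signs with correlation $\rho$. We say that $Q_\rho$ can be *simulated* from $P$ if it is a limit of laws of protocol outputs $(U,V)$.

**Lemma 1.** *$Q_\rho$ can be simulated from $P$ if and only if $|\rho|\le\rho^*(P)$.*

*Proof.* Multiplying $f$ by a number in $[-1,1]$ scales the correlation and preserves a zero mean. This proves sufficiency.

For necessity, replace $f$ by $(f-\mathbb Ef)/(1+|\mathbb Ef|)$. The new function has mean zero, takes values in $[-1,1]$, and differs from $f$ by at most $2|\mathbb Ef|$ everywhere. Do the same for $g$. Along a sequence of protocols converging to $Q_\rho$, these corrections tend to zero. ∎

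## III. Basic Properties of Correlations and Level-1 Weights

Throughout, $f$ and $g$ take values in $[-1,1]$. For a symmetric source, put $u=(f+g)/2$ and $v=(f-g)/2$. Self-adjointness gives
$$\langle f,Tg\rangle=\langle u,Tu\rangle-\langle v,Tv\rangle.\tag{5}$$
This standard splitting will play the role of the sign partition in [6], [8]. The next lemma controls both terms through a single parameter.

**Lemma 2.** *Let $m\ge3$ be odd and let $P$ be $m$-exchangeable. For all $f,g$ there is a number $\kappa\in[1,m]$ such that*
$$-\langle u,Tu\rangle\le\frac{m-\kappa}{m(m-1)},\qquad\langle v,Tv\rangle\le\frac{\kappa-1}{m-1},\qquad\|v\|^2\le\frac\kappa m.\tag{6}$$
*In particular, $\langle f,Tf\rangle\ge-1/m$.*

*Proof.* Given $\mathbf X_1,\dots,\mathbf X_m$, draw independent signs $F_j$ and $G_j$ with means $f(\mathbf X_j)$ and $g(\mathbf X_j)$. Set
$$U_j=\frac{F_j+G_j}2,\qquad V_j=\frac{F_j-G_j}2.$$
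Exactly one of $U_j,V_j$ is nonzero, and that one equals $\pm1$. For $j\ne k$,
$$\mathbb E[U_jU_k]=\langle u,Tu\rangle,\qquad\mathbb E[V_jV_k]=\langle v,Tv\rangle.$$

Let $N$ be the number of indices with $V_j\neq0$. Put $K=\max\{N,1\}$ and $\kappa=\mathbb EK$. If $N=0$, then $\sum_jU_j$ is a sum of an odd number of signs, so its square is at least $1$. Thus, in all cases,
$$-\sum_{j\ne k}U_jU_k=m-N-\Big(\sum_jU_j\Big)^2\le m-K.$$
Moreover,
$$\sum_{j\ne k}V_jV_k\le N(N-1)\le m(K-1).$$
Taking expectations proves the first two inequalities in (6). Jensen's inequality gives $\|v\|^2\le\mathbb EV_1^2=\mathbb EN/m\le\kappa/m$, which is the third.

For the last assertion, take $g=f$ and use $\kappa\ge1$. ∎

We now derive a counterpart of the Fu–Wei–Yeung inequality for the biased cube. For $0<p\le1/2$, define
$$\theta:=\frac{p^2-\max\{p-\frac13,0\}}{p\bar p}\in\Big(0,\frac12\Big],\qquad\omega(p):=\min\left\{\frac{1+3\theta^2}{3\theta(1+\theta)},\ 1-\frac{(1-2p)^2}7\right\}.$$
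Then $\omega(1/3)=7/9$, and $\omega(p)<1$ whenever $p<1/2$.

**Lemma 3.** *Let $\mathbf X$ consist of i.i.d. bits with mean $p\in(0,1/2]$. If $\mathbb Ef=0$, then $W(f)\le\omega(p)$.*

*Proof.* Write $W=W(f)$. We prove the two bounds in the definition of $\omega$ separately.

For the first, choose an integer with mean $3p$, supported on $\{0,1\}$ if $p\le1/3$ and on $\{1,2\}$ otherwise. Place that many ones uniformly among three positions. The resulting bits are exchangeable with mean $p$, and $\mathbb E[X_1X_2]=\max\{p-\frac13,0\}$. Their correlation coefficient is therefore $-\theta$. Lemma 2 and (3) yield
$$-\frac13\le\sum_{S\ne\emptyset}(-\theta)^{|S|}\hat f_S^2\le-\theta W+\theta^2(1-W).$$
Rearranging gives the first bound.

For the second, write the level-1 part of $f$ as $\ell=\sum_jw_j(x_j-p)$, so that $W=p\bar p\sum_jw_j^2$. Since $\mathbb Ef=0$, we have $w_j=\mathbb E[f\mid x_j=1]/\bar p$. Hence $|w_j|\le1/\bar p\le2$.

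Let $F$ be a sign with conditional mean $f(\mathbf X)$. Then $\mathbb E(F-\ell)^2=1-W$ and $\cos\pi\ell=-\cos\pi(\ell-F)$. Using $\cos t\ge1-t^2/2$, we obtain
$$\big|\mathbb Ee^{i\pi\ell}\big|\ge1-\frac{\pi^2}2(1-W).\tag{7}$$
On the other hand, concavity of the sine on $[0,\pi]$ gives
$$\sin\frac{\pi|w_j|}2\ge|w_j|\,\bar p\,\sin\frac\pi{2\bar p}=|w_j|\,\bar p\,\sin\frac{\pi(1-2p)}{2\bar p}\ge|w_j|(1-2p).$$
Put $\xi=(1-2p)^2\in[0,1]$. By independence,
$$\big|\mathbb Ee^{i\pi\ell}\big|=\prod_j\Big(1-4p\bar p\sin^2\frac{\pi w_j}2\Big)^{1/2}\le e^{-2W\xi}.\tag{8}$$
If $W\le6/7$, the desired bound is immediate. Otherwise, (7), (8) and concavity in $\xi$ give
$$1-W\ge\frac2{\pi^2}\big(1-e^{-12\xi/7}\big)\ge\frac2{\pi^2}\big(1-e^{-12/7}\big)\xi\ge\frac\xi7.\qquad∎$$

*Remark 1.* The existence of some gap below $1$ for $p\ne1/2$ also follows from Friedgut–Kalai–Naor theorems [17], [18]. We need explicit constants here.

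The last lemma is used to construct protocols. Call a triple of words *split* if $f=g=1$ at one of them and $f=g=-1$ at another. Call it *opposed* if $f=-g=\sigma$ at all three, for a common sign $\sigma$.

**Lemma 4.** *Let $P$ be 3-exchangeable. Suppose that $(\mathbf X_1,\mathbf X_2,\mathbf X_3)$ is opposed with probability $\beta$ and split otherwise. Then*
$$-\langle f,Tg\rangle=\frac13+\frac23\beta.$$

*Proof.* The sum $\sum_{j\ne k}f(\mathbf X_j)g(\mathbf X_k)$ has expectation $6\langle f,Tg\rangle$. On a split triple, the terms involving the third word cancel, and the sum equals $-2$. On an opposed triple, it equals $-6$. ∎

## IV. Non-Interactive Simulation

### A. Upper Bounds

We begin by applying the scheme of [6] directly.

**Theorem 1 (Binary sources).** *Let $P$ be a binary source with maximal correlation $\rho$, labeled so that its marginal means satisfy $0<p,q\le1/2$. Then*
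$$\rho^*(P)\le\rho^2+\rho(1-\rho)\sqrt{\omega(p)\omega(q)}.\tag{9}$$
*In particular, when $0<\rho<1$, the equality $\rho^*(P)=\rho$ holds if and only if $P$ is doubly symmetric.*

*Proof.* Let $\mathbb Ef=\mathbb Eg=0$, and put $s=\sqrt{W(f)W(g)}$. In (3), apply the Cauchy–Schwarz inequality separately to the first level and to the higher levels. This gives
$$\big|\mathbb E[f(\mathbf X)g(\mathbf Y)]\big|\le\rho s+\rho^2\sqrt{(1-W(f))(1-W(g))}\le\rho s+\rho^2(1-s).$$
Lemma 3 now yields (9).

If $0<\rho<1$, the right side of (9) is less than $\rho$ unless $p=q=1/2$. In that case $P$ is doubly symmetric, and a single sample attains $\rho$. ∎

For $P_\triangle$, Theorem 1 gives $4/9$, which already excludes $0.49$. A stronger bound results from treating $f$ and $g$ jointly.

**Theorem 2 (Exchangeable sources).** *Let $m\ge3$ be odd and let $P$ be $m$-exchangeable. Suppose that its nontrivial eigenvalues lie in $[-\sqrt\lambda,\lambda]$, where $0\le\lambda\le1/(m-1)$. For all $f,g$, with $\delta=(\mathbb Ef-\mathbb Eg)/2$,*
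$$-\mathbb E[f(\mathbf X)g(\mathbf Y)]\le\frac{1+(m-1)(1-\lambda)\delta^2}{m-(m-1)\lambda}.\tag{10}$$
*Consequently,*
$$\rho^*(P)\le\frac1{m-(m-1)\lambda}.$$

*Proof.* The idea is to bound $\langle v,Tv\rangle$ both by counting and by Parseval's identity, and then to average the two bounds so that $\kappa$ cancels.

Take $\kappa$ from Lemma 2. Since $\mathbb Ev=\delta$, inequalities (4) and (6) give
$$\langle v,Tv\rangle\le\frac{\kappa-1}{m-1}\qquad\text{and}\qquad\langle v,Tv\rangle\le\frac{\lambda\kappa}m+(1-\lambda)\delta^2.$$
Set
$$\mu=\frac{m-1}{m-(m-1)\lambda}.$$
The assumption on $\lambda$ ensures $\mu\in[0,1]$. Combine the two bounds with weights $1-\mu$ and $\mu$. By (5) and the first inequality in (6),
$$-\langle f,Tg\rangle\le\frac{m-\kappa}{m(m-1)}+(1-\mu)\frac{\kappa-1}{m-1}+\mu\Big(\frac{\lambda\kappa}m+(1-\lambda)\delta^2\Big).$$
The coefficient of $\kappa$ on the right is
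$$\frac{m-1-\mu\,(m-(m-1)\lambda)}{m(m-1)}=0.$$
The remaining terms equal $\mu/(m-1)+\mu(1-\lambda)\delta^2$, which proves (10).

If $\mathbb Ef=\mathbb Eg=0$, applying (10) to both $(f,g)$ and $(f,-g)$ bounds the absolute correlation. ∎

**Corollary 1.** *We have $\rho^*(P_\triangle)\le2/5$. In particular, $Q_{0.49}$ cannot be simulated from $P_\triangle$. More generally, every protocol for $P_\triangle$ with $\mathbb P(U=1)=a$ and $\mathbb P(V=1)=b$ satisfies*
$$\mathbb P(U=V=1)\ge\frac{a+b}2-\frac7{20}-\frac3{20}(a-b)^2.\tag{11}$$
*For odd $m\ge3$, we also have $\rho^*(C_m)\le(m-1)/(m^2-m-1)$.*

*Proof.* For $P_\triangle$, apply Theorem 2 with $m=3$ and $\lambda=1/4$, and then Lemma 1. To obtain (11), substitute $\delta=a-b$ and $\mathbb E[UV]=1-2a-2b+4\,\mathbb P(U=V=1)$ into (10). For $C_m$, take $\lambda=(m-1)^{-2}$. ∎

*Remark 2.* For $m=3$, Theorem 2 is sharp at every $\lambda\in[1/4,1/2]$. To see this, fix $t\in[1/10,1/4]$, use the alphabet $\{a_+,a_-,b_+,b_-\}$, and draw a uniform sign $\sigma$. With probability $t$, output $(b_\sigma,b_\sigma,b_\sigma)$. Otherwise, output a uniformly random ordering of $(a_+,a_-,b_\sigma)$.

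The functions $u=\mathbf 1_{a_+}-\mathbf 1_{a_-}$ and $v=\mathbf 1_{b_+}-\mathbf 1_{b_-}$ are eigenfunctions with eigenvalues $-1/2$ and $\lambda=3t/(1+2t)$. The remaining nontrivial eigenvalue is $\lambda-1/2$, so Theorem 2 applies. For the mean-zero functions $f=u+v$ and $g=u-v$, Lemma 4 gives absolute correlation $(1+2t)/3=1/(3-2\lambda)$.

### B. Lower Bounds

For a doubly symmetric source with nonnegative correlation and equal output marginals, the agreement probability is maximized by using the same function at both terminals [6]. Under this restriction, the problem for $P_\triangle$ has an exact answer.

**Proposition 1.** *For $P_\triangle$, the largest value of $|\langle f,Tf\rangle|$ over mean-zero $f$ is $1/3$, and it is attained with $n=2$.*

*Proof.* Lemma 2 and (4) give $-1/3\le\langle f,Tf\rangle\le1/4$. Define
$$f(0,0)=-1,\qquad f(1,0)=\tfrac12,\qquad f(0,1)=f(1,1)=1.$$
This function has mean zero. With $g=f$, every triple is split, so Lemma 4 gives $\langle f,Tf\rangle=-1/3$. ∎

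Two different functions can do strictly better.

**Theorem 3.** *We have*
$$\rho^*(C_3)\ge\frac{10}{27}\qquad\text{and}\qquad\rho^*(P_\triangle)\ge\frac13+\frac{20}{3^{13}}.$$

*Proof.* Both constructions use a function $L$ whose values sum to zero on every triple. Taking $f=g=\operatorname{sgn}L$ then splits every triple on which $L$ is not identically zero. We modify $f$ and $g$ near the threshold so that the other triples become opposed and both means vanish.

*The coloring source.* Use the alphabet $\{-1,0,1\}$, let $n=3$, and put $L(\mathbf x)=x_1+x_2+x_3$. The zeros of $L$ are $(0,0,0)$ and the six permutations of $(-1,0,1)$. On each permutation, let $f=-g$ be its sign as a permutation. Elsewhere, let $f=g=\operatorname{sgn}L$, with $\operatorname{sgn}0=0$. Both functions have mean zero.

View a triple as the rows of a $3\times3$ array. There are $6^3$ equally likely arrays. If one row is $(0,0,0)$, the other two have odd sums, and the triple is split. Hence a triple that is not split is a Latin square. There are $12$ Latin squares of order three. In each, the rows differ by 3-cycles and have the same sign, so the triple is opposed. Lemma 4 with $\beta=12/216$ gives $10/27$.

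*The three-point source.* Let $n=21$. For $\mathbf x\in\{0,1\}^{21}$, define
$$s=x_1+x_2+x_3,\qquad d_j=x_{2j+2}-x_{2j+3}\quad(1\le j\le9),\qquad z=d_1+d_2,$$
$$h=s-1+2z,\qquad L=3^7h+\sum_{j=3}^93^{j-3}d_j.$$
The last sum has absolute value less than $3^7$, and it vanishes only when $d_3=\dots=d_9=0$. Thus $\operatorname{sgn}L=\operatorname{sgn}h$ whenever $h\neq0$. Also, $h=0$ exactly when $(s,z)$ equals $(1,0)$ or $(3,-1)$. Put
$$A=\{s=3,\ z=-1\},\qquad B=\{s=1,\ z=0,\ d_3=\dots=d_9=0\}.$$
Outside $A$, the zeros of $L$ are precisely the words of $B$. Define
$$(f,g)=\begin{cases}(c_1,c_2)&\text{on }A,\\(1,-1)&\text{on }B,\\(\operatorname{sgn}L,\operatorname{sgn}L)&\text{elsewhere},\end{cases}$$
where $c_1,c_2\in[-1,1]$ will be chosen below.

We first check the hypothesis of Lemma 4. Each coordinate equals $1$ in exactly one word of a triple. Hence the three values of $s$ sum to $3$, while those of $d_j$, $h$ and $L$ sum to zero. There are three cases.

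- If one word is in $A$, the other two have $s=0$. Their values of $h$ are odd and opposite, so the triple is split.
- If no word is in $A$ and not all are in $B$, then $L$ takes both signs, so the triple is split.
- If all three words are in $B$, the triple is opposed.

Next we compute $\beta$. All three words have $s=1$ with probability $6/27$. For each $j$, the vector of the three values of $d_j$ is zero with probability $1/3$, and it equals each permutation of $(1,-1,0)$ with probability $1/9$. Thus all three words have $z=0$ with probability $1/9+6/81=5/27$. By independence,
$$\beta=\frac6{27}\cdot\frac5{27}\cdot3^{-7}=\frac{10}{3^{12}}.$$

It remains to make the means vanish. For a single word, $s$ has distribution $(8,12,6,1)/27$ on $\{0,1,2,3\}$. Independently, $z$ has distribution $(4,20,33,20,4)/81$ on $\{-2,\dots,2\}$. Therefore
$$3^7\,\mathbb P(h>0)=24\cdot27+33\cdot7=879,$$
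$$3^7\,\mathbb P(h<0)=33\cdot8+20\cdot26+4\cdot27=892,$$
$$3^7\,\mathbb P(A)=20,\qquad\eta:=3^7\,\mathbb P(B)=396\,(5/9)^7<6.5.$$
On $\{s=1,z=0\}\setminus B$, the function $\operatorname{sgn}L$ has mean zero, because $(d_3,\dots,d_9)$ is symmetric and independent of $(s,z)$. Consequently,
$$3^7\,\mathbb Ef=-13+\eta+20c_1,\qquad3^7\,\mathbb Eg=-13-\eta+20c_2.$$
Both means vanish for $c_1=(13-\eta)/20$ and $c_2=(13+\eta)/20$, and these numbers lie in $[0,1]$. Lemma 4 now gives absolute correlation $1/3+20/3^{13}$. ∎

Corollary 1 and Theorem 3 together prove (2).

### C. Comparisons to Other Bounds

The table lists the bounds for $P_\triangle$, together with the corresponding crossover probabilities $(1-\rho)/2$.

| Method | Bound on $\rho^*(P_\triangle)$ | Crossover probability |
|---|---|---|
| Maximal correlation [1] | $\le1/2$ | $1/4$ |
| Theorem 1 | $\le4/9$ | $5/18$ |
| Theorem 2 | $\le2/5$ | $3/10$ |
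| Theorem 3 | $\ge1/3+20/3^{13}$ | $1/3-10/3^{13}$ |
| Gaussian rounding [1] | $\ge1/3$ | $1/3$ |

The hypercontractivity test of [2] does not improve the first row. Every forward or reverse hypercontractive inequality satisfied by a source of maximal correlation $\rho$ is also satisfied by $Q_\rho$, so the test cannot exclude that target.

For biased outputs with $a=b$, maximal correlation gives $\mathbb P(U=V=1)\ge a(3a-1)/2$. Inequality (11) gives $a-7/20$, which is stronger exactly when $|a-\frac12|<1/\sqrt{60}$.

## V. Concluding Remarks

We have shown that correlation $0.49$ cannot be simulated from the three-point source, and that both of Witsenhausen's bounds are strict for it. We have not determined $\rho^*(P_\triangle)$, and we made no attempt to optimize the constant in Theorem 3.

Any further improvement of the upper bound must use more than 3-exchangeability and the range of the eigenvalues, since Remark 2 gives a source with the same parameters that attains $2/5$. Moreover, a converse argument that also applies to $C_3$ cannot go below $10/27$. Sharper estimates of the first two Fourier levels on the $1/3$-biased cube are a natural next step.
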